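\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\def\no{\noindent}
\def\cX{\mathcal{X}}

\begin{document}

\title{Exact radiation spectrum of condensed light with a finite dye reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiation spectrum of a photon condensate has so far been obtained from phenomenological widths, approximate closures or single-mode numerics. We show that the lossless multimode photon-dye master equation is integrable when the sum of the absorption and emission coefficients is the same for all modes. We then calculate its spectrum exactly, for any number of modes and a finite number of molecules, on both sides of the condensation threshold. Each line is a finite sum of Lorentzians. Their widths and weights are explicit functions of the roots of Bethe equations, which contain only an equation of state. The solution extends to a mode-independent photon-photon interaction of any strength and to the intensity correlations of all levels. For a general dye it gives the spectrum within an explicit factor at every frequency.
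\end{abstract}

\maketitle

\section{Introduction}

Light confined in a dye-filled microcavity thermalizes by repeated absorption and emission, and undergoes Bose-Einstein condensation (BEC) at room temperature \cite{Klaers2010}. The molecules also serve as a reservoir of particles. Depending on the size of this reservoir, the condensate can flicker like a thermal source or be nearly as quiet as a laser \cite{Klaers2012,Schmitt2014}, and its phase coherence changes accordingly \cite{Schmitt2016}. A theory of the emitted spectrum thus has to treat the condensate, the thermal cloud and the reservoir together.

Kruchkov \cite{Kruchkov} proposed a formula for the whole spectrum, in which a Lorentzian condensate peak stands on a thermal cloud with Lorentzian broadening. The photon lifetimes in that formula are free parameters. Their dependence on energy and the true shape of the condensate line were left open.

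Later work made the description microscopic. Kirton and Keeling derived a master equation for the photons and molecules \cite{KK2013,KK2015}. They computed the line shape of one mode numerically for a hundred molecules, and its width approximately for a large reservoir. De Leeuw, Stoof and Duine studied phase fluctuations in an effective field theory \cite{Leeuw}. Verstraelen and Wouters \cite{VW} followed the coherence of one mode through the crossover of reservoir sizes, with a Kerr interaction, using quantum trajectories and analytical estimates. Multimode treatments neglect dissipative broadening \cite{Marelic} or use closed equations for low-order correlation functions \cite{Tang}. A recent free-energy theory \cite{Weitz2026} describes the fluctuation regimes but does not determine the dynamics. To our knowledge, no exact spectrum of a multimode photon gas with a finite reservoir has been given.

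In the present paper we obtain such a spectrum, Eqs.~\eqref{spectrum} and \eqref{spectrumU}, with no fitted lifetime and no factorization of correlations. The key observation is that the dye acts as the central spin of a Gaudin magnet \cite{Gaudin,DPS}, whose other spins are the cavity levels. Gaudin models have been found before in master equations for spins and atoms with collective dissipation \cite{RL,RP,Lerma,CL}. We also use two established tools, Sklyanin's separation of variables \cite{Sklyanin} and Korepin's method for norms \cite{Korepin}. What is new is the integrability of the photon-dye kinetics and the resulting correlation functions, including their weights.

The paper is organized as follows. Section II specifies the model. In Sec.~III we solve it and calculate the spectrum of the collisionless gas. Section IV adds interactions, and Sec.~V treats a dye with arbitrary absorption and emission profiles.

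\section{Specifics of the photon-dye system}

We use the master equation of Ref.~\cite{KK2015} in its equilibrium limit, with an added Kerr term. Five assumptions define the problem.

\no (i) The cavity has $K$ levels with frequencies $\omega_0<\dots<\omega_{K-1}$ and degeneracies $g_k$, all arbitrary. The total occupation of level $k$ is $n_k$, and $N=\sum_k n_k$. For the harmonic trap, $\omega_k=\omega_0+k\Omega$ and $g_k=2(k+1)$.

\no (ii) There are $M$ two-level molecules, of which $m$ are excited. A given mode couples equally to all of them.

\no (iii) Pumping and losses are neglected, as in the equilibrium theories \cite{Klaers2012,Kruchkov,Weitz2026}. The number of excitations $X=N+m$ is then conserved. We assume $1\le X\le M$.

\no (iv) The emission and absorption coefficients per molecule, $E_k$ and $A_k$, do not depend on the occupations and obey the Kennard-Stepanov relation
\begin{equation}
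E_k/A_k=q_k=e^{-\hbar(\omega_k-\omega_D)/T},
\end{equation}
where $\omega_D$ is the zero-phonon frequency.

\no (v) Until Sec.~V, the sum $B_k=A_k+E_k$ has the same value $B$ for all levels:
\begin{equation}\label{rates}
A_k=\frac{B}{1+q_k},\qquad E_k=\frac{Bq_k}{1+q_k}.
\end{equation}
These are mirror-image absorption and emission edges of thermal width. The photon lifetime is proportional to $1+q_k$, so it grows exponentially towards the red. For a single level, Eq.~\eqref{rates} is no restriction.

With $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, the master equation reads
\begin{gather}
\dot\rho=-\frac{i}{\hbar}[\hat H,\rho]+\sum_{\mu}\sum_{\nu=1}^M\left(E_\mu\mathcal D[\hat a_\mu^\dagger\hat\sigma_\nu^-]+A_\mu\mathcal D[\hat a_\mu\hat\sigma_\nu^+]\right)\rho,\label{master}\\
\hat H/\hbar=\omega_D\hat m+\sum_k(\omega_k+\eta_k\hat m)\hat n_k+\tfrac12U\hat N(\hat N-1).\label{ham}
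\end{gather}
Here $\mu$ runs over individual modes, each with the rates of its level. The $\eta_k$ are the dispersive shifts caused by the dye \cite{KK2015}, and $U$ is the photon-photon interaction.

By detailed balance, the stationary state is diagonal in the occupations. Each configuration of modes and molecules with $X$ excitations has probability $Z_X^{-1}\prod_kq_k^{n_k}$, where $Z_X$ is the coefficient of $s^X$ in $(1+s)^M\prod_k(1-q_ks)^{-g_k}$.

Equation \eqref{master} is invariant under a separate phase rotation of each mode, so the fields of different modes are uncorrelated. Up to the detection efficiency, the spectrum is therefore
\begin{equation}\label{def}
I(\omega)=\sum_jg_jI_j(\omega),\qquad
I_j(\omega)=\frac1\pi\,{\rm Re}\int_0^\infty e^{-i\omega t}\langle\hat a^\dagger(t)\hat a(0)\rangle\,dt,
\end{equation}
where $\hat a$ is any one mode of level $j$. The condensate line is $I_0$.

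\section{Exact spectrum of collisionless photon gas with a finite reservoir}

\subsection{Equation for the field}

We set $U=\eta_k=0$, fix the level $j$, and put $Y=X-1$. It is convenient to treat the dye as one more ``site'', labelled $d$. The indices $i,i'$ run over all $K+1$ sites, and
\begin{equation}\label{sites}
\kappa_k=g_k+\delta_{kj},\qquad \kappa_d=-M,\qquad q_d=-1,\qquad n_d=m .
\end{equation}

As in laser theory \cite{SL}, operators of the form $\hat a^\dagger f(\hat n)$ keep this form under the Heisenberg evolution. For a single mode one has
\[
\hat a[\hat a^\dagger f(\hat n)]\hat a^\dagger=\hat a^\dagger(\hat n+2)f(\hat n+1),\quad
\hat a^\dagger[\hat a^\dagger f(\hat n)]\hat a=\hat a^\dagger\hat nf(\hat n-1),\quad
\tfrac12\{\hat n,\hat a^\dagger f\}=\hat a^\dagger(\hat n+\tfrac12)f .
\]
Summing over modes and molecules gives $\hat a^\dagger(t)=e^{i\omega_jt}\hat a^\dagger\,(e^{tL}1)(\hat n)$, where $1$ is the constant function and
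\begin{equation}\label{L}
\begin{split}
Lf={}&\sum_k E_km(n_k+\kappa_k)\,[f(n+e_k-e_d)-f(n)]\\
&+\sum_kA_k(M-m)n_k\,[f(n-e_k+e_d)-f(n)]+\tfrac12[E_jm-A_j(M-m)]f(n).
\end{split}
\end{equation}
The $e_i$ are unit vectors. Averaging over the stationary state, we find
\begin{equation}\label{G}
\langle\hat a^\dagger(t)\hat a(0)\rangle=\frac{q_je^{i\omega_jt}}{Z_X}\,(1,e^{tL}1),\qquad
(f,f')=\sum_{|n|=Y}w(n)f(n)f'(n),\qquad
w(n)=\prod_i\frac{(\kappa_i)_{n_i}q_i^{n_i}}{n_i!},
\end{equation}
with $|n|=\sum_in_i$ and $(\kappa)_n=\kappa(\kappa+1)\cdots(\kappa+n-1)$. The factor of $w$ belonging to the dye equals $\binom Mm$, so $w>0$. The form $(f,f')$ is bilinear throughout, with no complex conjugation.

Write $-L=\sum_kB_kD_k$, assigning the last term of Eq.~\eqref{L} to $k=j$. The $D_k$ depend on the rates only through $q_k$. The jumps in Eq.~\eqref{L} obey detailed balance with $w$, so every $D_k$ is symmetric, and $D_k\ge0$ for $k\ne j$. For $k=j$, with real $f$ and $f_+=f(n+e_j-e_d)$,
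\[
\begin{split}
B_j(f,D_jf)={}&\sum_nwE_jm\left[(n_j+\kappa_j-\tfrac12)f^2-2(n_j+\kappa_j)ff_++\frac{(n_j+\kappa_j)(n_j+\frac32)}{n_j+1}f_+^2\right]\\
&+\frac12\sum_{n:\,n_j=0}wA_j(M-m)f^2 .
\end{split}
\]
The bracket is positive definite whenever $\kappa_j>3/2$. Since $\kappa_j\ge2$, we have $D_j>0$, and all decay rates are positive.

\subsection{Commuting operators}

Represent $f$ by the homogeneous polynomial $P=\sum_nf(n)\prod_ix_i^{n_i}/n_i!$ of degree $Y$, and let $\partial_i=\partial/\partial x_i$. The function $n_if(n+e_{i'}-e_i)$ then corresponds to $x_i\partial_{i'}P$. For a parameter $v$, define
\begin{equation}\label{H}
H_i=v\,x_i\partial_i+\sum_{i'\ne i}\frac{q_{i'}x_i(x_{i'}\partial_{i'}+\kappa_{i'})-q_ix_{i'}(x_i\partial_i+\kappa_i)}{q_{i'}-q_i}\,(\partial_{i'}-\partial_i).
\end{equation}
With the rates \eqref{rates}, the last term of Eq.~\eqref{L} is $\frac12(Bm-MA_j)f$. Comparing the other terms with Eq.~\eqref{H} gives
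\begin{equation}\label{LH}
L=BH_d-\tfrac12MA_j,\qquad v=\tfrac12 .
\end{equation}

We need three properties of these operators. First, the pair terms are antisymmetric in $i,i'$, so $\sum_iH_i=vY$.

Second, each pair term moves an excitation from $i$ to $i'$ with a coefficient proportional to $q_{i'}n_i(n_{i'}+\kappa_{i'})$, and back with $q_in_{i'}(n_i+\kappa_i)$. These coefficients obey detailed balance with $w$. Hence $H_i$ is symmetric in the form \eqref{G}, even for complex $q_i,\kappa_i,v$.

Third, the $H_i$ commute. Indeed, the operators
\[
S_i^+=q_i^{-1/2}x_i,\qquad S_i^-=-q_i^{1/2}(x_i\partial_i+\kappa_i)\partial_i,\qquad S_i^z=x_i\partial_i+\kappa_i/2
\]
satisfy $[S^z,S^\pm]=\pm S^\pm$ and $[S^+,S^-]=2S^z$. Put $q_i^{1/2}=e^{\theta_i}$ and $\bar\kappa=\sum_i\kappa_i$. Up to a constant at fixed $Y$,
\[
H_i=\left(v-\frac{\bar\kappa}2\right)S_i^z+\sum_{i'\ne i}\left[\frac{S_i^+S_{i'}^-+S_i^-S_{i'}^+}{2\sinh(\theta_i-\theta_{i'})}+\coth(\theta_i-\theta_{i'})\,S_i^zS_{i'}^z\right].
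\]
These are the hyperbolic Richardson-Gaudin operators. They commute as a consequence of the spin commutation relations alone, for any common coefficient of the linear term \cite{Gaudin,DPS}.

For real $v$, the $H_i$ therefore have a common orthogonal eigenbasis. We now find it.

\subsection{Separation of variables}

Introduce
\begin{equation}\label{eos}
\ell(z)=\sum_i\frac{x_i}{z-q_i},\qquad
\cX(z)=\sum_i\frac{\kappa_iq_i}{z-q_i}=\frac{M}{z+1}+\sum_k\frac{\kappa_k}{z/q_k-1}.
\end{equation}
The function $\cX$ is the grand-canonical equation of state, with the observed mode counted twice: it is the mean number of excitations at fugacity $1/z$. Combining the terms $(i,i')$ and $(i',i)$ in Eq.~\eqref{H}, we obtain
\begin{equation}\label{gen}
\sum_i\frac{H_i}{z-q_i}=v\sum_i\frac{x_i\partial_i}{z-q_i}+\sum_{i,i'}\frac{q_{i'}x_i(x_{i'}\partial_{i'}+\kappa_{i'})(\partial_i-\partial_{i'})}{(z-q_i)(z-q_{i'})}.
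\end{equation}

Following Sklyanin \cite{Sklyanin}, take as coordinates $\xi=\sum_ix_i$ and the $K$ zeros $\lambda_r$ of $\ell$:
\[
\ell(z)=\xi\,\frac{\prod_r(z-\lambda_r)}{\prod_i(z-q_i)},\qquad
x_i=\xi\,\frac{\prod_r(q_i-\lambda_r)}{\prod_{i'\ne i}(q_i-q_{i'})}.
\]
Then $P/\xi^Y$ is a symmetric polynomial of degree at most $Y$ in each $\lambda_r$. Also $\partial x_i/\partial\lambda_r=x_i/(\lambda_r-q_i)$ and $\partial^2x_i/\partial\lambda_r^2=0$.

Apply Eq.~\eqref{gen} to $P$ and then set $z=\lambda_r$. The part coming from $-\partial_{i'}$ in the last factor is proportional to $\ell(z)$ and vanishes. In the rest we use $q_{i'}/(z-q_{i'})=z/(z-q_{i'})-1$ and the fact that $\partial_iP$ has degree $Y-1$. The result is
\begin{equation}\label{sep}
\sum_i\frac{H_iP}{\lambda_r-q_i}=\lambda_r\frac{\partial^2P}{\partial\lambda_r^2}+[\cX(\lambda_r)+v-Y+1]\frac{\partial P}{\partial\lambda_r}.
\end{equation}

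Let $H_iP=h_iP$ for all $i$. As a function of any one $\lambda_r$, $P$ is then a polynomial solution of the ordinary differential equation
\begin{equation}\label{ode}
zQ''+[\cX(z)+v-Y+1]\,Q'=Q\sum_i\frac{h_i}{z-q_i},\qquad\sum_ih_i=vY .
\end{equation}
The Wronskian of two independent solutions is proportional to $z^{\bar\kappa+Y-1-v}\prod_i(z-q_i)^{-\kappa_i}$, which has a pole at $q_0$. So there is only one monic polynomial solution $Q$, and $P\propto\xi^Y\prod_rQ(\lambda_r)$.

Suppose that $v$ is not an integer. The leading terms of Eq.~\eqref{ode} restrict $Q$ as follows.
\begin{itemize}
\item At infinity, the degree $p$ of $Q$ must satisfy $(p-Y)(p+v)=0$. Hence $p=Y$.
\item A zero at $q_i$ must have order $1-\kappa_i$. This is not positive for a photon level and exceeds $Y$ for the dye, so there is no such zero.
\item A zero at the origin must have order $Y+\bar\kappa-v$, which is not an integer. So $Q(0)\ne0$.
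\item All other points are regular, so every zero is simple.
\end{itemize}
Thus $Q=\prod_{a=1}^Y(z-z_a)$ with distinct $z_a\ne0,q_i$, and $P$ is proportional to
\begin{equation}
P_{\bf z}=\prod_{a=1}^Y\ell(z_a).
\end{equation}
Evaluating Eq.~\eqref{ode} at $z_a$, and taking its residue at $q_i$, gives the Bethe equations and the eigenvalues:
\begin{gather}
F_a\equiv\cX(z_a)+v+\sum_{b\ne a}\frac{z_a+z_b}{z_a-z_b}=0,\qquad a=1,\dots,Y,\label{bethe}\\
h_i({\bf z})=\sum_a\frac{\kappa_iq_i}{q_i-z_a}.\label{h}
\end{gather}

Conversely, take any distinct $z_a\ne q_i$. The left side of Eq.~\eqref{ode}, divided by $Q$, has the partial fraction expansion $\sum_ih_i({\bf z})/(z-q_i)+\sum_aF_a/(z-z_a)$, and its residues add up to $vY$. This implies
\begin{equation}\label{off}
[H_i-h_i({\bf z})]P_{\bf z}=\sum_aF_a\,\frac{x_i}{z_a-q_i}\prod_{b\ne a}\ell(z_b).
\end{equation}
To verify it, let $\Delta_i$ be the difference of the two sides. The sum of the residues gives $\sum_i\Delta_i=0$. Equation \eqref{sep} and the identity $\sum_ix_i/[(\lambda_r-q_i)(z_a-q_i)]=\ell(z_a)/(\lambda_r-z_a)$ give $\sum_i\Delta_i/(\lambda_r-q_i)=0$. The numerator of $\sum_i\Delta_i/(z-q_i)$ therefore has degree below $K$ and, for generic $x$, has $K$ distinct zeros. Hence all $\Delta_i$ vanish. This derivation holds for arbitrary complex $\kappa_i$ and $v$ and distinct $q_i$.

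By a solution $\bf z$ of Eq.~\eqref{bethe} we mean an unordered set of distinct finite roots different from the $q_i$. We have shown that, for noninteger $v$, solutions correspond one-to-one to common eigenvectors. At $v=1/2$ there are therefore exactly $\binom{Y+K}{K}$ solutions, and they give a complete basis.

\subsection{Spectral weights}

By Eq.~\eqref{G}, the weight of an eigenvector in the spectrum is determined by $(1,P_{\bf z})^2/(P_{\bf z},P_{\bf z})$. We extend the form to all degrees, taking different degrees to be orthogonal.

The constant function corresponds to $\xi^Y/Y!$, and the adjoint of multiplication by $\xi$ is $C=\sum_iq_i(x_i\partial_i+\kappa_i)\partial_i$. Hence $(1,P_{\bf z})=C^YP_{\bf z}/Y!$. For a set $\mathcal S$ of $r$ root indices let $\ell_{\mathcal S}=\prod_{a\in\mathcal S}\ell(z_a)$. Since
\[
\sum_i\frac{q_ix_i}{(z_a-q_i)(z_b-q_i)}=\frac{z_a\ell(z_a)-z_b\ell(z_b)}{z_b-z_a},
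\]
we have
\[
C\ell_{\mathcal S}=\sum_{a\in\mathcal S}\Big[\cX(z_a)+\sum_{b\in\mathcal S\setminus a}\frac{2z_b}{z_a-z_b}\Big]\ell_{\mathcal S\setminus a}
=-\sum_{a\in\mathcal S}\Big[v+r-1+\sum_{b\notin\mathcal S}\frac{z_a+z_b}{z_a-z_b}\Big]\ell_{\mathcal S\setminus a},
\]
where the second step uses Eq.~\eqref{bethe}. Now sum over all $\mathcal S$ of size $r$. At fixed $\mathcal S\setminus a$ the last sum cancels by antisymmetry in $a,b$. The polynomials $\mathcal E_r=\sum_{|\mathcal S|=r}\ell_{\mathcal S}$ thus obey $C\mathcal E_r=-(Y-r+1)(v+r-1)\mathcal E_{r-1}$. Iterating from $\mathcal E_Y=P_{\bf z}$ down to $\mathcal E_0=1$ yields
\begin{equation}\label{overlap}
(1,P_{\bf z})=(-1)^Y(v)_Y .
\end{equation}
The overlap is the same for every solution.

The norm is a determinant of Gaudin's type:
\begin{gather}
(P_{\bf z},P_{\bf z})=\det J,\qquad J_{ab}=-\partial F_a/\partial z_b,\label{norm}\\
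J_{aa}=y_a+\sum_{b\ne a}\frac{2z_b}{(z_a-z_b)^2},\qquad J_{ab}=-\frac{2z_a}{(z_a-z_b)^2}\quad(a\ne b),\qquad y_a=-\cX'(z_a).\nonumber
\end{gather}
Related norm and overlap formulas are known for Richardson-Gaudin models \cite{Gaudin,Claeys}. Since the normalization matters here, we prove Eq.~\eqref{norm} by Korepin's method \cite{Korepin}. The proof is by induction on $Y$, for arbitrary complex site parameters and $v$, and distinct nonzero roots. For $Y=0$ both sides equal one.

The binomial series gives $(e^{\sum u_ix_i},e^{\sum u_i'x_i})=\prod_i(1-q_iu_iu_i')^{-\kappa_i}$. The norm is therefore the coefficient of $\prod_at_at_a'$ in $\exp\sum_i\kappa_i\varphi(q_i)$, where
\[
\varphi(q)=-\ln[1-q\,u(q)u'(q)],\qquad u(q)=\sum_a\frac{t_a}{z_a-q},\qquad u'(q)=\sum_a\frac{t_a'}{z_a-q}.
\]
We may set $t_a^2=t_a'^2=0$. Then $\varphi$ is rational, vanishes at $q=0$ and $q=\infty$, and has at most double poles at the $z_a$. Consequently
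\[
\varphi(q)=\sum_a\left[\frac{\alpha_aq}{z_a-q}+\frac{\beta_aq}{(z_a-q)^2}\right],\qquad
\sum_i\kappa_i\varphi(q_i)=\sum_a[\alpha_a\cX(z_a)+\beta_ay_a],
\]
with $\alpha_a,\beta_a$ independent of the sites. Eliminate $\cX(z_a)$ using Eq.~\eqref{bethe}. The norm becomes a polynomial $\Phi(y_1,\dots,y_Y)$ whose coefficients depend only on $\bf z$ and $v$. The $2Y$ functions of $q$ in this expansion are linearly independent. By adding $2Y$ auxiliary sites with suitable $\kappa_i$, one can thus realize any prescribed values of $\cX(z_a)$ and $y_a$.

The double pole of $\varphi$ at $z_1$ gives $\beta_1=t_1t_1'[1-z_1\tilde u(z_1)\tilde u'(z_1)]^{-2}$, where the tilde means that the term $a=1$ is omitted. So $\partial\Phi/\partial y_1$ is the norm for the roots $z_2,\dots,z_Y$ in a system with one extra site, $q=z_1$ and $\kappa=2$. These roots solve the Bethe equations of that system with $v$ replaced by $v+1$. Their matrix $J$ is the original one with the first row and column removed. By induction, $\partial\Phi/\partial y_1=\partial\det J/\partial y_1$. The same holds for every $y_a$, so it remains to compare the two sides at $y=0$.

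At $y=0$ one has $\sum_bJ_{ab}z_b=0$, so $\det J=0$. Moreover, the scaled roots ${\bf z}'=(1+\epsilon){\bf z}$ then satisfy $F_a=O(\epsilon^2)$. Equation \eqref{off} and the symmetry of $H_i$ give
\[
[h_i({\bf z}')-h_i({\bf z})]\,(P_{{\bf z}'},P_{\bf z})=O(\epsilon^2).
\]
In realizing $y=0$ we are free to include a site for which $dh_i/d\epsilon=-\kappa_iq_i\sum_az_a/(q_i-z_a)^2$ is nonzero. Hence $\Phi(0)=0$, and Eq.~\eqref{norm} is proved.

\subsection{The spectrum}

We now expand the constant function in the basis $P_{\bf z}$ and use Eqs.~\eqref{def}, \eqref{G}, \eqref{LH}, \eqref{h}, \eqref{overlap} and \eqref{norm}. This gives the main result:
\begin{equation}\label{spectrum}
\boxed{\;I_j(\omega)=\frac1\pi\sum_{\bf z}\frac{W_{\bf z}\,\gamma_{\bf z}}{(\omega-\omega_j)^2+\gamma_{\bf z}^2}\;}
\end{equation}
The sum runs over all solutions of Eq.~\eqref{bethe} with $v=1/2$, and
\begin{equation}\label{Wg}
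\boxed{\;\gamma_{\bf z}=M\left[\frac{A_j}2+\sum_{a=1}^{X-1}\frac{B}{1+z_a}\right],\qquad
W_{\bf z}=\frac{q_j\,[(v)_{X-1}]^2}{Z_X\,\det J({\bf z})}\;}
\end{equation}
All widths are positive because $-L>0$. All weights are positive too: $Q$ is the unique monic polynomial solution of a real equation, so $P_{\bf z}$ is real and $\det J>0$. Nothing was assumed about the condensate fraction, so the formula covers the threshold and the whole crossover between grand-canonical and canonical statistics.

The smallest nontrivial case can be checked by hand. For one mode with $M=X=2$ and $q_0=1$, Eq.~\eqref{bethe} becomes $z^2+8z-1=0$. Then $\gamma=B(5\pm\sqrt{17})/4$ and $W=\frac12\mp2/\sqrt{17}$. The same values follow from Eq.~\eqref{L}, which here is $-L=B\left(\begin{smallmatrix}1&-1\\-1&3/2\end{smallmatrix}\right)$.

For large $X$, an individual width can be found without handling $X-1$ unknown roots, in the spirit of Ref.~\cite{Faribault}. Multiply Eq.~\eqref{ode} by $\prod_i(z-q_i)$ and collect all terms on the left. The resulting operator sends $z^p$ to $(p-Y)(p+v)z^{p+K}$ plus lower powers. The coefficients of $z^{Y+K-1},\dots,z^K$ therefore determine $Q$ recursively from the $h_i$. The remaining coefficients give $K$ algebraic equations for the $K$ independent $h_i$, and $\gamma=MA_j/2-Bh_d$. The number of unknowns is thus the number of levels, whatever the numbers of photons and molecules.

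The narrowest Lorentzian can also be singled out. For real $v$, the matrix $H_d$ is irreducible with nonnegative off-diagonal elements. By the Perron-Frobenius theorem its largest eigenvalue is simple, and at $v=0$ it belongs to $f=1$. The narrowest component is therefore the branch that starts from $h_i=0$ at $v=0$ and is continued to $v=1/2$.

Two elementary sum rules allow a comparison with Ref.~\cite{Kruchkov}. Let $\bar n_j=\langle\hat a^\dagger\hat a\rangle$, and let $R_j=E_j\langle m\rangle$ be the rate of spontaneous emission into the mode. Stationarity gives $\langle A_j(M-m)\hat a^\dagger\hat a\rangle=\langle E_jm(\hat a^\dagger\hat a+1)\rangle$. The value and the derivative of Eq.~\eqref{G} at $t=0$ then yield $\sum W_{\bf z}=\bar n_j$ and $\sum W_{\bf z}\gamma_{\bf z}=R_j/2$. Consequently
\begin{equation}\label{sum}
I_j(\omega_j)\ge\frac{2\bar n_j^2}{\pi R_j},\qquad I_j(\omega)\le\frac{R_j}{2\pi(\omega-\omega_j)^2}.
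\end{equation}
The first relation is the Cauchy-Schwarz inequality, and the second becomes an equality in the far wings. With a fixed lifetime, as in Ref.~\cite{Kruchkov}, both the condensate peak and its wing below the cutoff are proportional to $\bar n_0$. Here $R_0\le E_0M$, so the peak has a lower bound quadratic in $\bar n_0$, while the wing has an upper bound independent of $\bar n_0$.

\subsection{Intensity correlations}

Functions of the occupations evolve with the generator $BH_d$, taken at $v=0$, $\kappa_k=g_k$ and $Y=X$. Assume $X+\sum_kg_k\le M$. Then $Y+\bar\kappa\le0$, so $Q$ again cannot vanish at the origin. Its degree is either $0$, which gives the stationary state, or $X$. All other eigenvectors are therefore given by Eq.~\eqref{bethe}, with $\det J>0$.

Since $-J$ is the Jacobian of the Bethe equations, each such solution continues analytically to small $v$. From $H_i1=vn_i$ we get $v(n_i,P_{\bf z})=h_i(1,P_{\bf z})$. Inserting Eq.~\eqref{overlap} and letting $v\to0$ gives $(n_i,P_{\bf z})=(-1)^X(X-1)!\,h_i$. For any two levels and $t\ge0$,
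\begin{equation}\label{g2}
\langle n_k(t)n_l(0)\rangle-\langle n_k\rangle\langle n_l\rangle=\frac{[(X-1)!]^2}{Z_X}\sum_{\bf z}\frac{h_k({\bf z})h_l({\bf z})}{\det J({\bf z})}\,e^{Bh_d({\bf z})t}.
\end{equation}
This includes the time-dependent correlations between the condensate and the cloud.

\section{Influence of photon-photon interactions}

We now restore $U$ and $\eta_k$. The Hamiltonian \eqref{ham} is diagonal in the occupations, so it changes neither the stationary state nor Eq.~\eqref{g2}. For the field it gives
\[
[\hat H,\hat a^\dagger f]/\hbar=\hat a^\dagger(\omega_j+\eta_j\hat m+U\hat N)f .
\]
In Eq.~\eqref{G} one has $N=Y-m$. The generator $L$ therefore acquires the term $iUY+i(\eta_j-U)m$. The part proportional to $m$ has the same form as the first term of $H_d$, so it only makes $v$ complex:
\begin{equation}\label{v}
v=\frac12+i\,\frac{\eta_j-U}{B}.
\end{equation}

This $v$ is never an integer. The classification of common eigenvectors and Eqs.~\eqref{overlap} and \eqref{norm} thus remain valid, and only the existence of an eigenbasis needs a new argument.

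At $v=1/2$ the $h_i$ determine the eigenvector, so some linear combination of the $H_i$ has distinct eigenvalues. Its discriminant is then a nonzero polynomial in $v$. Apart from finitely many values of $v$, this combination has an eigenbasis with distinct eigenvalues, which is common to all $H_i$. The basis is orthogonal in the nondegenerate form \eqref{G}, so no norm vanishes. We obtain
\begin{equation}\label{spectrumU}
I_j(\omega)=\frac1\pi\,{\rm Re}\sum_{\bf z}\frac{W_{\bf z}}{\gamma_{\bf z}+i[\omega-\omega_j-U(X-1)]},
\end{equation}
with $\gamma_{\bf z}$ and $W_{\bf z}$ given by Eqs.~\eqref{bethe} and \eqref{Wg} at the value \eqref{v}. At the exceptional values of $v$, the spectrum is the limit of this expression, since the resolvent of $L$ is continuous there.

The widths and weights are now complex, so the components are shifted and the line can be asymmetric. Equation \eqref{spectrumU} holds to all orders in $U$ and $\eta_j$. Apart from a rigid shift, they enter only through $2(\eta_j-U)/B$, which plays the role of Henry's linewidth enhancement factor \cite{Henry}. In particular, the two nonlinearities cancel exactly in the shape of line $j$ when $\eta_j=U$. The relevant scale for $U$ is $B$, so an interaction that is negligible compared with $T$, as estimated in Ref.~\cite{Kruchkov}, need not be negligible for the resolved line.

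\section{Influence of the dye profile}

A real dye satisfies assumption (v) only approximately. Let the $B_k$ now be arbitrary positive numbers between $B_{\min}$ and $B_{\max}$, and denote the corresponding spectrum by $\tilde I$. We compare it with the solved model having the same $q_k$ and $\hat H$, and set
\[
B=\sqrt{B_{\max}B_{\min}},\qquad\Lambda=\sqrt{B_{\max}/B_{\min}} .
\]

Put $D=B\sum_kD_k$ and $\tilde D=\sum_kB_kD_k$. Let $V$ be multiplication by the real function $\omega-\omega_j-\eta_jm-UN$. Both $D$ and $\tilde D$ are positive definite, so we can define
\[
\psi=(D+iV)^{-1}1,\qquad\tilde\psi=(\tilde D+iV)^{-1}1 .
\]
Omitting the common factor $q_j/\pi Z_X$, we have $I_j={\rm Re}\,(1,\psi)=(\psi^*,D\psi)$ and likewise $\tilde I_j=(\tilde\psi^*,\tilde D\tilde\psi)$. The symmetry of the operators gives
\[
(1,\tilde\psi)-(1,\psi)=\sum_k(B-B_k)\,(\tilde\psi,D_k\psi).
\]
Now $|B-B_k|\le(\Lambda^{1/2}-\Lambda^{-1/2})\sqrt{BB_k}$ and $D_k\ge0$. We apply the Cauchy-Schwarz inequality to each term and then to the sum, and find
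\[
|\tilde I_j-I_j|\le(\Lambda^{1/2}-\Lambda^{-1/2})\sqrt{\tilde I_jI_j}.
\]
Solving for the ratio gives
\begin{equation}\label{bound}
\Lambda^{-1}I_j(\omega)\le\tilde I_j(\omega)\le\Lambda\,I_j(\omega)\qquad\text{for all }\omega .
\end{equation}

The same bounds hold for the total spectrum \eqref{def}. They control the relative error at the top of the condensate peak and in the tails alike, and they do not depend on $M$, $X$ or the interaction strength. The constant cannot be improved: the sum rules behind Eq.~\eqref{sum} hold for arbitrary rates, so in the far wings of a collisionless line $\tilde I_j/I_j\to B_j/B$.

\section{Conclusion}

We have solved the equilibrium photon-dye master equation with the rates \eqref{rates} for an arbitrary set of cavity levels and a finite reservoir. The results are the following.

\no (i) The spectrum is given by Eqs.~\eqref{bethe}, \eqref{spectrum} and \eqref{Wg}. Within the model, this answers both questions left open in Ref.~\cite{Kruchkov}: it fixes the widths at every energy and the full shape of the condensate line.

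\no (ii) The same Bethe equations give the spectrum with interactions, Eq.~\eqref{spectrumU}, and the intensity correlations of all pairs of levels, Eq.~\eqref{g2}.

\no (iii) For any dye obeying the Kennard-Stepanov relation, the solution gives the spectrum within the factor $\sqrt{B_{\max}/B_{\min}}$ at every frequency.

These statements are exact for the master equation \eqref{master} and share its limitations. It is Markovian, so it does not describe the wings of a line at detunings comparable to $T/\hbar$ or to the bandwidth of the dye. It omits pumping, losses and spatial hole burning. Its interaction depends only on the total photon number, so it contains no scattering between modes. The effect of the interaction on the rates, considered in Ref.~\cite{VW}, is also absent.

Finally, for experimental sizes the sums contain very many terms, and the algebraic equations for the relevant ones still have to be solved. We have not done this numerically, and we make no comparison with measured spectra.

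\end{document}
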